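# Large quantum droplets of a quasi-two-dimensional dipolar Bose gas are parabolic lenses

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a Bose gas confined to a plane, with dipoles polarized in that plane, just beyond its mean-field instability. Zin *et al* showed that quantum fluctuations bind this gas into droplets. Their analysis of the droplets used a periodic box and a three-body approximation, and it neglected the nonlocal interaction at large atom number $N$. We remove these restrictions and determine the ground state of the extended Gross-Pitaevskii functional at large $N$, for a general transverse trap and the full Lee-Huang-Yang energy. We prove that the energy equals a bulk term plus $N^{1/2}[\ln N+\frac32\ln\ln N+O(1)]^{1/4}$ times an explicit constant. Every ground state approaches a uniformly filled lens bounded by two parabolas, with a relative error $O((\ln N)^{-1/2})$. The aspect ratio of the lens diverges as $\sqrt{\ln N}$, so the nonlocal interaction controls the shape of large droplets.

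## 1. Introduction

Gases of magnetic atoms allow contact repulsion and dipolar attraction to be balanced almost exactly. Near this balance the Lee-Huang-Yang (LHY) energy of quantum fluctuations [2, 3] can stop the collapse and produce a self-bound liquid. The mechanism was proposed for mixtures [4], and dipolar droplets were observed soon afterwards [5].

Tight confinement changes the LHY energy [6, 7]. Zin *et al* [1] computed it for in-plane dipoles in a slab with periodic boundary conditions. They found that it reduces to a three-body repulsion at low density, and that this repulsion supports two-dimensional droplets. Pricoupenko and Petrov [8] then obtained the three-body coupling in a harmonic trap.

Less is known about the droplets themselves. In Ref. [1] the density of a large droplet was estimated by dropping its edge and the nonlocal interaction, which was expected to lose importance with growing size. Numerical profiles for three atom numbers showed only a weak anisotropy. Other studies of anisotropic solitons and droplets in planar traps are variational or numerical [9–11]. To our knowledge, neither the edge energy nor the limiting shape has been established.

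Related questions arise elsewhere. The logarithmic contribution of in-plane dipoles to a line tension is known from lipid monolayers [12]. The closest rigorous work is by Knüpfer and Shi [13], who derived an anisotropic line tension for charged domain walls in magnetic films. They treat a strip, at leading order and with a fixed limiting anisotropy. Here the domain is free and the anisotropy diverges, and we also obtain the next term and a rate for the shape. Knüpfer and Stantejsky [14] studied isolated magnetic domains with a bulk kernel, which has a different scaling.

Our aim is to solve the large-droplet problem of Ref. [1] for a general trap and at any density. The main tool is an inequality that bounds the dipolar energy one length scale at a time, with the sharp constant.

Section 2 defines the model. Section 3 derives the properties of the LHY energy that we need. Section 4 states and proves the main result, and Section 5 concludes. The Appendices contain the supporting estimates.

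## 2. Description of the system

We set $\hbar^2/2m=1$. The atoms move freely in the plane $\mathbf r=(x,y)$, and the dipoles point along $x$. The trap along $z$ has a real normalized ground state $\phi(z)$. Brackets denote the average of a function of $\zeta=|z-z'|$ with the weight $\phi^2(z)\phi^2(z')$. We assume only that $\phi$ is bounded and $\langle\zeta^2\rangle<\infty$, and we put $b=\langle\zeta\rangle$. Harmonic traps, hard walls and the flat profile of Ref. [1] all qualify.

With scattering length $a$ and dipolar length $a_{dd}$, the pseudopotential in momentum space is

$$8\pi(a-a_{dd})+\frac{2\gamma k_x^2}{k^2+k_z^2},\qquad \gamma=12\pi a_{dd},\qquad k=|(k_x,k_y)|. \tag{1}$$

For a wave function $\psi(\mathbf r)\phi(z)$ with planar density $n=|\psi|^2$, the extended Gross-Pitaevskii energy is

$$E[\psi]=\int d\mathbf r\Big[|\nabla\psi|^2-\frac{g_2}{2}n^2+e(n)\Big]+D[n],\qquad D[n]=\frac12\int_{\mathbf k}U(\mathbf k)|\hat n(\mathbf k)|^2 . \tag{2}$$

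Here $\int_{\mathbf k}=\int d^2k/(2\pi)^2$, hats on functions denote Fourier transforms, and

$$U(\mathbf k)=\gamma\frac{k_x^2}{k}\langle e^{-k\zeta}\rangle=2\gamma\int\frac{dk_z}{2\pi}\frac{k_x^2}{k^2+k_z^2}\,\big|\widehat{\phi^2}(k_z)\big|^2 . \tag{3}$$

The net attraction $g_2>0$ includes the part of the LHY energy that is quadratic in $n$. The rest of the LHY energy is $e(n)$.

As in Ref. [1], the transverse profile is frozen, and the LHY energy is evaluated at the critical point $a=a_{dd}$ and used locally in the plane. These assumptions define the model, and our results on droplets are exact statements about Eq. (2). We write $E(N)$ for its infimum at $\int n=N$.

## 3. Beyond mean field energy in a general trap

### 3.1. The fluctuation energy at the critical point

At $a=a_{dd}$ the potential (1) vanishes for $k=0$. A gas that is uniform in the plane therefore feels no mean field and keeps the profile $\phi$ at every density. The same cancellation is used in Refs. [6–8].

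Let $H_k\ge k^2$ be $k^2$ plus the transverse Hamiltonian measured from its ground state. Let $X_{\mathbf k}\ge0$ be the exchange operator, with kernel $\gamma(k_x^2/k)\,\phi(z)e^{-k|z-z'|}\phi(z')$. The squared Bogoliubov frequencies form the spectrum of $H_k^{1/2}(H_k+2nX_{\mathbf k})H_k^{1/2}$. Writing their zero-point energy as a frequency integral in the standard way gives

$$e(n)=\frac12\int_{\mathbf k}\int\frac{d\omega}{2\pi}\,\mathrm{Tr}\Big[\ln(1+nB)-nB+\frac{n^2B^2}{2}\Big], \tag{4}$$

where $B=2\chi^{1/2}X_{\mathbf k}\chi^{1/2}\ge0$ and $\chi=H_k/(H_k^2+\omega^2)$. The linear term is removed by normal ordering. The quadratic term, once renormalized, is the shift already included in $g_2$.

We have $\|\chi\|\le(k^4+\omega^2)^{-1/2}$, $\mathrm{Tr}X_{\mathbf k}\le\gamma k$ and $\|X_{\mathbf k}\|\le\gamma\min(k,2\|\phi\|_\infty^2)$. Hence, for $p\ge2$,

$$\int d\omega\,\mathrm{Tr}B^p\le C_p\,k^{3-2p}\min(k,1)^{p-1}. \tag{5}$$

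In particular, $C_3=\frac16\int_{\mathbf k}\int\frac{d\omega}{2\pi}\mathrm{Tr}B^3$ is finite.

Now apply the identity $\ln(1+x)-x+x^2/2=x^3\int_0^1t^2(1+tx)^{-1}dt$ to each eigenvalue of $nB$. This yields a positive measure $\nu$ such that

$$e(n)=n^3\int_0^\infty\frac{d\nu(s)}{1+sn},\qquad \int\frac{d\nu(s)}{1+s}<\infty,\qquad\int\frac{d\nu(s)}{s}=\infty . \tag{6}$$

The first condition holds because $\nu$ has total mass $C_3$. For the second, note that

$$\int\frac{d\nu}{s}=\frac14\int_{\mathbf k}\int\frac{d\omega}{2\pi}\mathrm{Tr}B^2\ge\frac14\int_{\mathbf k}\frac{U^2}{k^2},$$

where we kept only the diagonal element of $B$ in the state $\phi$. By Eq. (3), the last integral diverges at large $k$.

Section 4 uses no property of $e$ other than Eq. (6). It therefore also covers:

- the full crossover energy of Ref. [1], for which $B$ is diagonal in the transverse momentum and the same argument applies;
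- the three-body approximation $e=C_3n^3$, for which $\nu$ is concentrated at $s=0$;
- the projected three-dimensional term $e\propto n^{5/2}$, for which $d\nu\propto s^{-1/2}ds$.

Equation (4) also gives the error of the three-body approximation (Appendix A):

$$e(n)=C_3n^3-\frac{175}{4096\pi}\gamma^4n^4\ln\frac1{n\gamma b}+O(n^4)\qquad(n\to0). \tag{7}$$

The coefficient of the logarithm does not depend on the trap.

### 3.2. The uniform liquid

The energy per atom of a uniform state is $\varepsilon(n)=-g_2n/2+e(n)/n$. By Eq. (6), $e(n)/n^2$ increases from $0$ to $\infty$, and $\varepsilon''=2\int(1+sn)^{-3}d\nu>0$. For every $g_2>0$, $\varepsilon$ thus has a unique minimum $\mu=\varepsilon(n_0)<0$. We define

$$W(n)=n[\varepsilon(n)-\mu],\qquad \sigma=\int_0^{n_0}\sqrt{\varepsilon(n)-\mu}\;dn . \tag{8}$$

The constant $\sigma$ is the tension of a straight edge parallel to the dipoles. Convexity and $\varepsilon''>0$ give a constant $c_W>0$ with

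$$W(n)\ge c_W\min(n,n_0)\,(n-n_0)^2 . \tag{9}$$

## 4. The droplet state

### 4.1. Energy and shape

A ground state of Eq. (2) exists exactly when $g_2N$ exceeds the Townes norm $N_T\simeq11.7$. This follows by standard methods, as for the cubic-quintic equation [15], and is shown in Appendix B.

An edge at an angle $\vartheta$ to the dipoles carries magnetic charge, whose self-energy is logarithmic. This suggests a line tension $\sigma+A\sin^2\vartheta$ with $A\propto\ln N$, and motivates the definitions

$$A=\frac{\gamma n_0^2}{4\pi}\ln N,\qquad \frac{R_x}{R_y}=2\sqrt{\frac A\sigma},\qquad \frac83n_0R_xR_y=N,\qquad \mathcal W=\frac{16}{3}\sigma R_x . \tag{10}$$

Let $\Omega$ be the lens

$$\Omega=\{|y|<Y(x)\},\qquad Y(x)=R_y\,(1-x^2/R_x^2), \tag{11}$$

which has area $N/n_0$. We measure the distance of a state from the filled lens by

$$\alpha[\psi]=\inf_{\mathbf r_0}\frac1N\int d\mathbf r\,\big|n(\mathbf r+\mathbf r_0)-n_01_\Omega(\mathbf r)\big|\le2 .$$

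We also put $\lambda=\ln\ln N/\ln N$. From here on, $c$ and $C$ are positive constants that may change from line to line. They may depend on $g_2$, $\gamma$, $\phi$ and $e$, but not on $N$ or $\psi$.

**Main result.** *Let $g_2>0$, let $e$ satisfy Eq. (6), and let $N$ be sufficiently large. Every state with $N$ atoms obeys*

$$E[\psi]\ge\mu N+\mathcal W\Big[1+\frac38\lambda+c\,\alpha[\psi]^2-\frac C{\ln N}\Big], \tag{12}$$

*and there is a state with $N$ atoms for which*

$$E[\psi]\le\mu N+\mathcal W\Big[1+\frac38\lambda+\frac C{\ln N}\Big]. \tag{13}$$

*Consequently*

$$E(N)=\mu N+\frac{8}{\sqrt3}\Big(\frac{\gamma\sigma^3}{4\pi}\Big)^{1/4}N^{1/2}\Big[\ln N+\frac32\ln\ln N+O(1)\Big]^{1/4}, \tag{14}$$

*and every ground state satisfies $\alpha[\psi]\le C/\sqrt{\ln N}$.*

No symmetry, connectedness or ansatz is assumed in Eq. (12).

For the proof we choose the unit of length so that $n_0=1$, and we write

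$$\mathcal E=E[\psi]-\mu N=\int\big[|\nabla\psi|^2+W(n)\big]+D[n].$$

Equation (10) then gives

$$\ln R_x=\tfrac12\ln N+\tfrac14\ln\ln N+O(1),\qquad \ln R_y=\tfrac12\ln N-\tfrac14\ln\ln N+O(1),\qquad \frac{R_y^2}{R_x}=\frac{\pi\sigma R_x}{\gamma\ln N}. \tag{15}$$

### 4.2. Upper bound

Let $f(t)=0$ for $t\le0$. Let $f'=[W(f^2)+(\ln N)^{-2}]^{1/2}$ until $f$ reaches $1$, which happens at some $T\le\ln N$, and let $f=1$ afterwards. Then

$$\int[f'^2+W(f^2)]\,dt\le2\int_0^1\sqrt{W(f^2)+(\ln N)^{-2}}\,df\le\sigma+\frac2{\ln N}.$$

Take $\psi=f(Y(x)-|y|)$. Its norm lies between $N-4R_xT$ and $N$. We restore the norm by multiplying both semi-axes by a factor $1+O(\ln N/R_y)$, which is negligible at our accuracy.

Since $\int_{-R_x}^{R_x}Y'^2dx=8R_y^2/(3R_x)=O(R_x/\ln N)$, the local energy satisfies

$$\int\big[|\nabla\psi|^2+W(n)\big]\le4\sigma R_x+CR_x/\ln N. \tag{16}$$

The density is a convex combination of the indicators of the lenses $|y|<Y(x)-t$, with $0\le t\le T$. Their semi-axes differ from $R_x,R_y$ by factors $1+O(\ln N/R_y)$. As $D$ is convex, it is enough to bound $D[1_\Omega]$.

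The function $\partial_x1_\Omega$ is a line charge $Y'(x)\,dx$ on each arc, and $e^{-k\zeta}/k$ is the transform of $1/(2\pi\sqrt{r^2+\zeta^2})$. Therefore

$$D[1_\Omega]=\frac\gamma{2\pi}\sum_\pm\iint dx\,dx'\Big\langle\frac{Y'(x)Y'(x')}{\sqrt{(x-x')^2+[Y(x)\pm Y(x')]^2+\zeta^2}}\Big\rangle ,$$

with $|x|,|x'|<R_x$. We use $2Y'(x)Y'(x')\le Y'(x)^2+Y'(x')^2$ and integrate over $x'$:

$$D[1_\Omega]\le\frac\gamma\pi\int dx\,Y'^2\Big[\Big\langle\ln\Big(1+\frac{4R_x}\zeta\Big)\Big\rangle+\ln\Big(1+\frac{4R_x}{Y}\Big)\Big]\le\frac{8\gamma R_y^2}{3\pi R_x}\Big[\ln\frac{R_x^2}{R_y}+C\Big].$$

The average is finite because $\zeta$ has a bounded distribution density. By Eq. (15), the right-hand side equals $\sigma R_x[\frac43+2\lambda+O(1/\ln N)]$. Adding Eq. (16) proves Eq. (13).

### 4.3. Lower bound

We may assume $\psi\ge0$. We may also assume $\mathcal E\le2\mathcal W$, since otherwise Eq. (12) holds trivially for $c\le1/8$.

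*Removing the excess density.* Put $v=\min(n,1)$ and $\mathcal P=\int[|\nabla\sqrt v|^2+W(v)]$. By Eq. (9),

$$\mathcal E\ge\mathcal P+c_W\|n-v\|_2^2+D[n].$$

Minimizing the last two terms over $\hat n$ at each $\mathbf k$ leaves $\int_{\mathbf k}|\hat v|^2/(2/U+1/c_W)$. Appendix C shows that $\langle e^{-k\zeta}\rangle\ge(1+4bk)^{-1}$. With $b_1=4b+\gamma/(2c_W)$, we obtain

$$\mathcal E\ge\mathcal P+D_1,\qquad D_1=\frac\gamma2\int_{\mathbf k}\frac{k_x^2|\hat v|^2}{k(1+b_1k)} . \tag{17}$$

*Separating the scales.* Let $w(y)=\frac12\cos y$ for $|y|\le\pi/2$ and $w=0$ elsewhere, and let $\beta=\int w^2=\pi/8$. We smooth $v$ over a length $h$ with the probability kernel $\kappa_h$ defined by

$$\hat\kappa_h(\mathbf k)=\hat w(hk_y)\,e^{-h^2k_x^2/2},\qquad u=\kappa_h*v .$$

Introduce

$$Q_h=\frac h\beta\int|\partial_xu|^2,\qquad V_h=\int_{\mathbf k}\hat w(hk_y)^2\big(1-e^{-h^2k_x^2}\big)|\hat v|^2 .$$

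In Appendix C we find a constant $h_0\ge8$ such that

$$\frac\gamma{2\pi}\int_{h_0}^\infty Q_h\frac{dh}h\le D_1,\qquad\int_{h_0}^\infty V_h\frac{dh}{h^2}\le CD_1 . \tag{18}$$

*The bound at one scale.* Fix $h\in[h_0,R_y]$. Put $\eta=h^{-1/3}$ and $\tau_h=\eta+h/R_y$, and define

$$j=\frac{u(1-u)}{\beta h}\,1_{\{u<1-\eta\}},\qquad S_t=\{u>t\}.$$

Appendix D proves three estimates:

$$h|\partial_yu|\le\sqrt{u(1-u)}, \tag{19}$$

$$\sigma\int j\le(1+C\eta)\,\mathcal P+CV_h/h, \tag{20}$$

$$\|n-1_{S_t}\|_1\le\frac{CN\tau_h}{t(1-t)}\qquad(0<t<1). \tag{21}$$

The cosine kernel is chosen because a sharp edge parallel to $x$ saturates Eq. (19). This is what preserves the sharp constant.

Set $\Lambda=\ln(R_y/h_0)$ and $A'=\gamma\Lambda/(2\pi)$, and consider the convex set

$$K=\Big\{\mathbf p:\ |p_y|<\sigma-\frac{p_x^2}{4A'}\Big\},\qquad|K|=\frac{16}3\sigma^{3/2}A'^{1/2}.$$

Let $\Theta(u)=\beta^{-1}\int_0^{\min(u,1-\eta)}\sqrt{t(1-t)}\,dt$. Equation (19) gives $|\partial_y\Theta(u)|\le j$, and by definition $|\partial_x\Theta(u)|=\sqrt{jh/\beta}\,|\partial_xu|$. For every $\mathbf p\in K$ we thus have, pointwise,

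$$\mathbf p\cdot\nabla\Theta(u)\le\Big(\sigma-\frac{p_x^2}{4A'}\Big)j+|p_x|\sqrt{\frac{jh}\beta}\,|\partial_xu|\le\sigma j+A'\frac h\beta|\partial_xu|^2 .$$

Let $P_K(S)=\int_{\partial S}\sup_{\mathbf p\in K}\mathbf p\cdot\mathbf n$ be the anisotropic perimeter of a set $S$ with unit normal $\mathbf n$. Take the supremum over $\mathbf p$ and integrate over the plane. The coarea formula and Eq. (20) give

$$\int_0^{1-\eta}\frac{\sqrt{t(1-t)}}\beta\,P_K(S_t)\,dt\le(1+C\eta)\mathcal P+\frac{CV_h}h+A'Q_h . \tag{22}$$

We now use the quantitative Wulff inequality of Figalli, Maggi and Pratelli [16, Theorem 1.1]. For a bounded open convex set $K$ containing the origin, and a planar set $S$ of finite area and perimeter, it states that

$$P_K(S)\ge2\sqrt{|K||S|}\,(1+c\,\alpha_S^2).$$

Here $\alpha_S|S|$ is the least area of the symmetric difference between $S$ and a translated dilate of $K$ with area $|S|$. The constant $c$ does not depend on $K$.

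Let $\mathcal W'=2\sqrt{|K|N}$. Define $\alpha'$ like $\alpha$, with $\Omega$ replaced by the dilate of $K$ of area $N$, and put $d=\|n-1_S\|_1/N$.

If $d\le1/2$, then $\big||S|-N\big|\le dN$, and the triangle inequality gives $\alpha'\le\alpha_S+4d$. Hence

$$P_K(S)\ge\mathcal W'(1+c\alpha'^2-Cd).$$

For $d>1/2$ this bound is trivial once $C$ is large enough.

We insert it into Eq. (22) and use Eq. (21). The weight in Eq. (22) has integral $1-O(\eta)$, and $[t(1-t)]^{-1/2}$ is integrable. Since $\mathcal P$ and $\mathcal W'$ are both at most $C\mathcal W$, we find

$$\mathcal P+A'Q_h\ge\mathcal W'(1+c\alpha'^2)-C\mathcal W\tau_h-CV_h/h . \tag{23}$$

*Summing the scales.* Average Eq. (23) over $[h_0,R_y]$ with the probability measure $dh/(h\Lambda)$. Because $\int\tau_h\,dh/h\le C$, and because of the second inequality in Eq. (18), the errors total at most $C\mathcal W/\ln N$.

By Eq. (15), $A'/A=1-\lambda/2+O(1/\ln N)$. It follows that

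$$\mathcal W'/\mathcal W=(A'/A)^{1/4}=1-\lambda/8+O(1/\ln N).$$

The two lenses differ by an area-preserving stretch of relative size $O(\lambda)$, so $|\alpha'-\alpha|\le C\lambda$. We arrive at

$$\mathcal P+\frac\gamma{2\pi}\int_{h_0}^{R_y}Q_h\frac{dh}h\ge\mathcal W\Big[1-\frac\lambda8+c\alpha^2-\frac C{\ln N}\Big]. \tag{24}$$

At scales larger than the width, the two arcs act as a single line of charge. Appendix E shows that

$$\frac\gamma{2\pi}\int_{R_y}^\infty Q_h\frac{dh}h\ge\mathcal W\Big[\frac\lambda2-C\alpha^{1/4}\lambda-\frac C{\ln N}\Big]. \tag{25}$$

By Eqs. (17) and (18), $\mathcal E$ is at least the sum of the left-hand sides of Eqs. (24) and (25). Young's inequality gives $C\alpha^{1/4}\lambda\le c\alpha^2/2+C\lambda^{8/7}$, and $\lambda^{8/7}\le C/\ln N$. This proves Eq. (12), and with it the main result.

### 4.4. Strong confinement

For $e=C_3n^3$ one finds $n_0=g_2/(4C_3)$ and $\sigma=\frac12\sqrt{C_3}\,n_0^2$. The aspect ratio is then independent of $g_2$:

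$$\frac{R_x}{R_y}=\Big(\frac{2\gamma\ln N}{\pi\sqrt{C_3}}\Big)^{1/2}. \tag{26}$$

In the periodic slab of width $L$, Ref. [1] gives $C_3=32c_3a^3/(\pi L)$ with $c_3\simeq108$. Our $n_0$ then coincides with the density estimated there, which is now proved to be the bulk density of large ground states. With $a\simeq a_{dd}$, their aspect ratio is

$$R_x/R_y\simeq0.85\,(L/a)^{1/4}\sqrt{\ln N}.$$

For a harmonic trap of oscillator length $l$, the coupling of Ref. [8] corresponds to $C_3\simeq397a_{dd}^3/l$. It gives $R_x/R_y\simeq1.1\,(l/a_{dd})^{1/4}\sqrt{\ln N}$.

The prefactor grows as the trap width becomes large compared with the scattering length, which is the regime where Bogoliubov theory is controlled. These formulas are asymptotic in $N$ and do not predict the profiles at the particular atom numbers simulated in Ref. [1].

## 5. Conclusions

We have determined the large self-bound droplets of in-plane dipoles within the extended Gross-Pitaevskii theory, for a general transverse trap and the full LHY energy. The nonlocal interaction leaves the bulk density unchanged but fixes the shape. The ground state approaches a parabolic lens whose aspect ratio grows without bound, and its edge energy is given by Eq. (14) with relative error $O(1/\ln N)$.

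We have not determined the $O(1)$ constant in Eq. (14), which would be needed for a quantitative comparison at moderate atom numbers. The result also assumes polarization exactly in the plane.

## Appendix A. Low-density expansion

By Eq. (4),

$$C_3n^3-e(n)=\frac12\int_{\mathbf k}\int\frac{d\omega}{2\pi}\mathrm{Tr}\,\varrho(nB),\qquad\varrho(x)=x^4\int_0^1\frac{t^3dt}{1+tx}.$$

We have $0\le\varrho\le\min(x^3/3,x^4/4)$ and $|\varrho-x^4/4|\le x^5/5$. Fix the unit of length to be $b$.

Equation (5) with $p=3$ and $p=4$ shows that the regions $k<n$ and $k>1$ contribute $O(n^4)$. With $p=5$, it shows that replacing $\varrho$ by $x^4/4$ in the region $n<k<1$ also costs $O(n^4)$.

Next replace $X_{\mathbf k}$ by $\gamma(k_x^2/k)|\phi\rangle\langle\phi|$. Both operators have Hilbert-Schmidt norm at most $\gamma k$, and their difference has norm at most $\gamma k^2\langle\zeta^2\rangle^{1/2}$. The change in $\int d\omega\,\mathrm{Tr}B^4$ is therefore $O(1/k)$, which is integrable in the plane.

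The only nonzero eigenvalue of $B$ is now $2\gamma kk_x^2/(k^4+\omega^2)$, and

$$\int\frac{d\omega}{2\pi}\mathrm{Tr}B^4=\frac{5\gamma^4}{2k^2}\Big(\frac{k_x}k\Big)^8.$$

The angular average of $(k_x/k)^8$ is $35/128$. Integration over $n<k<1$ gives Eq. (7).

## Appendix B. Existence of the ground state

The sharp Gagliardo-Nirenberg inequality [17] reads $\int|\psi|^4\le(2N/N_T)\int|\nabla\psi|^2$, with equality for the Townes profile. For $g_2N\le N_T$ it gives $E[\psi]>0$ for every state.

Under the dilation $\psi\to s\psi(s\mathbf r)$ of a bounded state, both $\int e(n)$ and $D$ are $o(s^2)$ as $s\to0$. Thus for $g_2N\le N_T$ the infimum is zero and is not attained. For $g_2N>N_T$, a dilated Townes profile shows that $E(N)<0$.

Now stretch a state, $\psi\to\psi(x/s,y)$ with $s>1$. The norm and the local terms are multiplied by $s$, except for $\int|\partial_x\psi|^2$, which is divided by $s$. The term $D$ is multiplied by at most $s$, because Eq. (3) increases with $|k_x|$. Therefore

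$$E[\psi]>\frac{N_1}NE(N)\qquad\text{if }0<N_1=\|\psi\|_2^2<N. \tag{B1}$$

Let $E(N)<0$ and let $\psi_i$ be a minimizing sequence. It is bounded in $H^1$ because $W\ge0$, and $\int|\psi_i|^4$ stays away from zero. By Lions' lemma [18], a translated subsequence converges weakly and almost everywhere to some $\psi\neq0$.

Equation (6) gives $0\le e'(n)\le C(n+n^2)$, so the Brezis-Lieb lemma [19] splits the local terms. The term $D$ splits as well. Indeed, $U$ is bounded, $|\psi_i|^2-|\psi|^2-|\psi_i-\psi|^2\to0$ in $L^2$, and $|\psi_i-\psi|^2\to0$ weakly in $L^2$. Hence

$$E(N)=E[\psi]+\lim E[\psi_i-\psi]\ge E[\psi]+(1-N_1/N)E(N),\qquad N_1=\|\psi\|_2^2,$$

where we applied Eq. (B1) to $\psi_i-\psi$. This contradicts Eq. (B1) for $\psi$ unless $N_1=N$. In that case $\psi$ is a minimizer.

## Appendix C. Estimates in momentum space

*The form factor.* For $k\le1/(2b)$ we have $\langle e^{-k\zeta}\rangle\ge1-bk\ge(1+4bk)^{-1}$. By Eq. (3), $k\langle e^{-k\zeta}\rangle$ increases with $k$. It is thus at least $1/(4b)$ for $k\ge1/(2b)$, and the bound holds for all $k$.

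*First inequality in Eq. (18).* The transform $\hat w(t)=\cos(\pi t/2)/(1-t^2)$ satisfies $|\hat w|\le\min(1,C/t^2)$ and $\int_0^\infty\hat w^2=\pi\beta$.

The factor $\hat w(hk_y)^2$ lies in $[0,1]$ and has integral $\pi\beta/|k_y|$ over $h>0$, while $e^{-h^2k_x^2}$ decreases with $h$. Using also $e^{-s}\le(1+2s/3)^{-3/2}$, we get

$$\int_0^\infty\hat\kappa_h^2\,dh\le\int_0^{\pi\beta/|k_y|}e^{-h^2k_x^2}dh\le\frac{\pi\beta}{\sqrt{k_y^2+\frac23\pi^2\beta^2k_x^2}}\le\frac{\pi\beta}k .$$

The last step holds because $\pi^2\beta^2=\pi^4/64>3/2$.

For a unit vector $\mathbf e$, let $I(s)=\int_s^\infty\hat\kappa_1(t\mathbf e)^2dt$. Uniformly in $\mathbf e$, the integrand is at least $1/2$ on some interval $[0,s_1]$ and at most $C/t^2$ everywhere. Thus

$$I(s)\le\pi\beta-\tfrac12\min(s,s_1)\qquad\text{and}\qquad I(s)\le C/s .$$

Together these bounds imply $I(s)\le\pi\beta/(1+s/C')$ for a large enough constant $C'$. With $h_0=\max(8,C'b_1)$ and $\mathbf e=\mathbf k/k$,

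$$\int_{h_0}^\infty\hat\kappa_h^2\,dh=\frac{I(h_0k)}k\le\frac{\pi\beta}{k(1+b_1k)}.$$

Multiplying by $\gamma k_x^2|\hat v|^2/(2\pi\beta)$ and integrating over $\mathbf k$ proves the claim.

*Second inequality in Eq. (18).* The multiplier of $|\hat v|^2$ is at most

$$J=\int_{h_0}^\infty\hat w(hk_y)^2\min(h^{-2},k_x^2)\,dh .$$

If $|k_y|\ge|k_x|$, then $J\le Ck_x^2\min(|k_y|^{-1},k_y^{-2})$. If $|k_x|\ge|k_y|$, then $J\le\min(2|k_x|,1/h_0)$. In both cases $J\le Ck_x^2/[k(1+b_1k)]$, as required.

## Appendix D. Estimates for the smoothed density

*Proof of Eq. (19).* Take $h=1$ and first smooth only along $y$. At a given point, $u=\int wv$ and $\partial_yu=\int w'v$, where $v$ now denotes a translated and reflected slice with $0\le v\le1$.

For $0<u<1$, choose $y_0\in(-\pi/2,\pi/2)$ with $u=\frac12(1+\sin y_0)$, and put $\Delta=v-1_{\{y<y_0\}}$. Then $\int w\Delta=0$, with $\Delta\le0$ below $y_0$ and $\Delta\ge0$ above it. Since $w'=-w\tan y$,

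$$\partial_yu-w(y_0)=\int(\tan y_0-\tan y)\,w\,\Delta\,dy\le0 .$$

Also $w(y_0)=\sqrt{u(1-u)}$, and reflection gives the same bound for $-\partial_yu$. If $u=0$ or $1$, the derivative vanishes. The remaining average along $x$ preserves the inequality because $\sqrt{u(1-u)}$ is concave. General $h$ follows by scaling.

*Proof of Eq. (20).* Following Modica [20], put $\tilde v=\sigma^{-1}\int_0^v\sqrt{W(s)/s}\,ds\in[0,1]$. The inequality $|\nabla\sqrt v|^2+W\ge|\nabla v|\sqrt{W/v}$, the boundedness of $W(s)/s$ on $[0,1]$, and Eq. (9) give

$$\sigma\int|\nabla\tilde v|\le\mathcal P,\qquad|v-\tilde v|\le Cv(1-v),\qquad v(1-v)^2\le CW(v). \tag{D1}$$

In particular, $\|v-\tilde v\|_2^2\le C\mathcal P$. Now write

$$u(1-u)=\kappa_h*[v(1-v)]+(\kappa_h*v^2-u^2). \tag{D2}$$

The second term is nonnegative. Its integral is $V_h+Z[v]$, where

$$Z[v]=\int_{\mathbf k}[1-\hat w(hk_y)^2]|\hat v|^2=\frac12\int dt\,(w*w)(t)\,\|v(\cdot+ht\mathbf e_y)-v\|_2^2 .$$

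Because $0\le\tilde v\le1$, we have $\|\tilde v(\cdot+ht\mathbf e_y)-\tilde v\|_2^2\le h|t|\mathcal P/\sigma$. Moreover,

$$\frac12\int|t|\,(w*w)\,dt=\frac14\int_{-\pi/2}^{\pi/2}\cos^2y\,dy=\beta .$$

Hence $Z[\tilde v]\le\beta h\mathcal P/\sigma$. As $\sqrt Z$ is a seminorm bounded by the $L^2$ norm,

$$Z[v]\le(1+\eta)\beta h\mathcal P/\sigma+C\mathcal P/\eta .$$

For the first term in Eq. (D2), the Cauchy-Schwarz inequality and Eq. (D1) give $(\kappa_h*[v(1-v)])^2\le Cu\;\kappa_h*W(v)$. Where $u<1-\eta$ we have $u\le u(1-u)/\eta$, and so

$$\kappa_h*[v(1-v)]\le\eta\,u(1-u)+C\eta^{-2}\kappa_h*W(v).$$

Integrating Eq. (D2) over $\{u<1-\eta\}$ yields

$$(1-\eta)\beta h\int j\le V_h+(1+\eta)\beta h\mathcal P/\sigma+C\eta^{-2}\mathcal P .$$

Since $\eta^{-2}=\eta h$ and $\eta\le1/2$, this is Eq. (20).

*Proof of Eq. (21).* The set $\{n>1\}$ has area at most $N$. Equation (9) and the Cauchy-Schwarz inequality then give

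$$\|n-v\|_1+\int v(1-v)\le C\sqrt{N\mathcal E}\le CNR_y^{-1/2}. \tag{D3}$$

By Eq. (D1), $\|v-\tilde v\|_1$ obeys the same bound, and $\|\kappa_h*\tilde v-\tilde v\|_1\le Ch\mathcal P\le CNh/R_y$. As $R_y^{-1/2}\le\eta$, it follows that

$$\|n-u\|_1+\int u(1-u)\le CN\tau_h .$$

Equation (21) now follows from the pointwise bound $|u-1_{S_t}|\le u(1-u)/[t(1-t)]$.

## Appendix E. Scales larger than the droplet width

By Eq. (D3), we can translate the state so that $\|v-1_\Omega\|_1\le N\alpha_1$, with $\alpha_1=\alpha+CR_y^{-1/2}$. Put $\delta=R_y/R_x$ and $\mathbf q=(R_xk_x,R_yk_y)$. Write $\hat v=R_xR_yF(\mathbf q)$ and $\hat1_\Omega=R_xR_yF_0(\mathbf q)$. Then $|F|,|F_0|\le8/3$ and $|F-F_0|\le8\alpha_1/3$.

By Eq. (15), the left-hand side of Eq. (25) equals

$$\frac{3\pi\mathcal W}{32\ln N}\int\frac{d^2q}{(2\pi)^2}\frac{q_x^2}{|q_y|}M(\mathbf q)|F|^2,\qquad M=\frac1{\pi\beta}\int_{|q_y|}^\infty\hat w(t)^2e^{-t^2\delta^2q_x^2/q_y^2}dt . \tag{E1}$$

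We have $0\le M\le1$. The inequality $1-e^{-s}\le s^{1/4}$ also gives

$$M\ge1-C|q_y|-C(\delta|q_x|/|q_y|)^{1/2}.$$

At fixed $q_y$, the function $iq_xF_0$ is the one-dimensional transform of $-4s\cos[q_y(1-s^2)]$ on $|s|<1$. For $|q_y|\le1$, integration by parts and Plancherel's identity give

$$|q_xF_0|\le\frac C{1+|q_x|},\qquad\int\frac{dq_x}{2\pi}|q_xF_0|^2\ge\frac{32}3(1-q_y^2).$$

Restrict the integral in Eq. (E1) to $\delta\le|q_y|\le1$ and $|q_x|\le\alpha_1^{-1/4}$. In the $q_x$ integral, replacing $F$ by $F_0$ costs at most $C\alpha_1^{1/4}$. Restoring the full range of $q_x$ afterwards costs at most the same amount. Hence

$$\int\frac{dq_x}{2\pi}q_x^2M|F|^2\ge\frac{32}3-C\Big[\alpha_1^{1/4}+|q_y|+\Big(\frac\delta{|q_y|}\Big)^{1/2}\Big].$$

Integrating with $dq_y/(2\pi|q_y|)$ over both signs of $q_y$ bounds Eq. (E1) from below by

$$\frac{\mathcal W}{\ln N}\Big[(1-C\alpha_1^{1/4})\ln\frac1\delta-C\Big].$$

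Since $\ln(1/\delta)=\frac12\ln\ln N+O(1)$, this proves Eq. (25).

## References

[1] Zin P, Pylak M, Wasak T, Jachymski K and Idziaszek Z 2021 *J. Phys. B* **54** 165302 (arXiv:1911.02384)

[2] Lee T D, Huang K and Yang C N 1957 *Phys. Rev.* **106** 1135

[3] Lima A R P and Pelster A 2012 *Phys. Rev. A* **86** 063609

[4] Petrov D S 2015 *Phys. Rev. Lett.* **115** 155302

[5] Ferrier-Barbut I *et al* 2016 *Phys. Rev. Lett.* **116** 215301; Schmitt M *et al* 2016 *Nature* **539** 259

[6] Edler D *et al* 2017 *Phys. Rev. Lett.* **119** 050403

[7] Ilg T, Kumlin J, Santos L, Petrov D S and Büchler H P 2018 *Phys. Rev. A* **98** 051604

[8] Pricoupenko A and Petrov D S 2021 *Phys. Rev. A* **103** 033326 (arXiv:2012.10429)

[9] Tikhonenkov I, Malomed B A and Vardi A 2008 *Phys. Rev. Lett.* **100** 090406

[10] *Tilted dipolar bosons in the quasi-two-dimensional regime: from liquid stripes to droplets* 2025 arXiv:2504.02485

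[11] Schubert M, Bland T, Mark M J, Ferlaino F and Reimann S M 2026 arXiv:2601.22955

[12] McConnell H M and Moy V T 1988 *J. Phys. Chem.* **92** 4520

[13] Knüpfer H and Shi W 2021 *Arch. Ration. Mech. Anal.* **239** 1875 (arXiv:2005.02857)

[14] Knüpfer H and Stantejsky D 2022 arXiv:2201.02384

[15] Carles R and Sparber C 2021 *Rev. Math. Phys.* **33** 2150004

[16] Figalli A, Maggi F and Pratelli A 2010 *Invent. Math.* **182** 167

[17] Weinstein M I 1983 *Commun. Math. Phys.* **87** 567

[18] Lions P-L 1984 *Ann. Inst. H. Poincaré Anal. Non Linéaire* **1** 223

[19] Brezis H and Lieb E 1983 *Proc. Am. Math. Soc.* **88** 486

[20] Modica L 1987 *Arch. Ration. Mech. Anal.* **98** 123
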